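\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{A coupling proof of well-posedness for Wright--Fisher SPDEs\\ with measurable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koskela and Tough recently showed that the stochastic heat equation with Wright--Fisher noise has a weak solution, unique in law, for every Borel drift with $-\mu u\leq b(u)\leq \mu(1-u)$.
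We give a short proof of their theorem, in its full generality, which uses no dual particle system.
Instead we couple solutions with different drifts, and bound the size of the space-time set on which they are not exactly equal.
Every bounded function is Lipschitz for this notion of distance, so uniqueness follows by approximating the drift and existence follows by Picard iteration.
The estimate behind the coupling comes from It\^o's formula with one explicit test function.
\end{abstract}

\section{Introduction and main result}

Let $\nu>0$ and let $\dot W$ be space-time white noise. This paper concerns $[0,1]$-valued solutions of
\begin{equation}\label{eq:spde}
\partial_t u=\frac12\Delta u+b(u)+\sqrt{\nu u(1-u)}\,\dot W
\end{equation}
in four settings: (i) $E=\R$; (ii) $E=\R/\Z$; (iii) $E=[0,1]$ with zero Dirichlet boundary conditions; (iv) $E=[0,1]$ with zero Neumann boundary conditions.
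The drift $b:[0,1]\to\R$ is any Borel function for which there is $\mu\in(0,\infty)$ with
\begin{equation}\label{eq:assumption}
-\mu r\leq b(r)\leq \mu(1-r),\qquad r\in[0,1].
\end{equation}

Write $p_t(x,y)$ for the heat kernel of $\frac12\Delta$ in the chosen setting and $P_t$ for its semigroup.
A weak solution is a predictable $[0,1]$-valued random field $u$, on some filtered probability space carrying a white noise $W$, such that
\begin{align*}
u_t(x)=P_tu_0(x)&+\int_0^t\!\int_E p_{t-s}(x,y)\,b(u_s(y))\,\rmd y\,\rmd s\\
&+\int_0^t\!\int_E p_{t-s}(x,y)\sqrt{\nu u_s(y)(1-u_s(y))}\,W(\rmd s,\rmd y)
\end{align*}
in the sense of Walsh \cite{Wal86}.
Such a field has a version which is continuous on $(0,\infty)\times E$, and we always take that version.
Initial conditions which agree almost everywhere are identified.

Our purpose is to give a simple proof of the following theorem.

\begin{theo}[Koskela and Tough {\cite[Theorem 1.1]{KT26}}]\label{theo:main}
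Let $b$ be a Borel function satisfying \eqref{eq:assumption}, and let $u_0:E\to[0,1]$ be measurable and possibly random.
In each of the settings (i)--(iv), equation \eqref{eq:spde} has a weak solution started from $u_0$, and all such solutions have the same law.
\end{theo}

\begin{rmk}
The proof below also covers Borel drifts $b(t,x,r)$ which satisfy \eqref{eq:assumption} with one $\mu$ for all $(t,x)$.
\end{rmk}

The stability theorem of the same paper comes out of our uniqueness argument, with the explicit bound \eqref{eq:stability}.

\begin{theo}[{\cite[Theorem 1.3]{KT26}}]\label{theo:stability}
Let $b^n$ be Borel functions which satisfy \eqref{eq:assumption} with a common $\mu$ and converge pointwise to $b$.
Then the corresponding solutions started from $u_0$ converge in law, locally uniformly on $(0,\infty)\times E$, to the solution with drift $b$.
\end{theo}

\subsection{Background}

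Uniqueness in law for \eqref{eq:spde} has usually been proved by moment duality.
Shiga \cite{Shi88} treated the quadratic drifts of population genetics in this way, and Athreya and Tribe \cite{AT00} a class of power series.
Mueller, Mytnik and Ryzhik \cite{MMR21} used Girsanov's theorem to reach continuous drifts with $|b(r)|\leq C\sqrt{r(1-r)}$.
Barnes, Mytnik and Sun \cite{BMS25} allowed the dual particles to have infinitely many offspring, which admits drifts such as $\Ind_{\{r>0\}}-r$.
For this drift the equation without a space variable is ill-posed.
The spatial equation behaves better because infinitely many coalescing particles started at one point are reduced to about $t^{-1/2}$ particles by time $t$, and $t^{-1/2}$ is integrable at $0$.

The only proof of Theorem \ref{theo:main} that we know of is the original one \cite{KT26}.
It expands a continuous drift by means of a Bernoulli factory \cite{KO94}, and establishes a duality with a voting model on branching-coalescing Brownian motions.
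Limits of the drift are controlled by the theorem of \cite{BMS25} on particle systems with infinite branching.
For existence, a second duality argument identifies the drift of a limit of solutions, and a transfinite induction runs through the Baire classes.
Subsequent uniqueness theorems for other noise coefficients concern nondegenerate noise \cite{Han26} or equations without drift \cite{LXY26}.

We replace all of these steps by one inequality.
Condition \eqref{eq:assumption} says that $b(r)=\mu(f(r)-r)$ with $0\leq f\leq1$.
Given any solution $u$ for $f$, and a Lipschitz function $g$ with values in $[0,1]$, we construct a solution $v$ for $g$ such that, in a weighted $L^1$ norm over chance, time and space,
\begin{equation}\label{eq:idea}
\|\Ind_{\{u\neq v\}}\|\leq\tfrac14\|f(u)-g(v)\|.
\end{equation}
Since $|g(u)-g(v)|\leq \Ind_{\{u\neq v\}}$, the left-hand side is then at most $\frac13\|f(u)-g(u)\|$, whatever the Lipschitz constant of $g$.
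To obtain \eqref{eq:idea} we take $v=u+\xi-\eta$, where $\xi$ and $\eta$ are nonnegative, start from zero, and each have Wright--Fisher noise.
That noise keeps them exactly equal to zero at most points.
The outside tools are heat kernel bounds, stochastic calculus for martingale measures (including Girsanov's theorem), and the basic theory of weak convergence.

Several of the ideas have been used before.
The form $\mu(f(r)-r)$ of the drift is taken from \cite{KT26}, as is the device of approximating $f$ with respect to the occupation measures of given solutions.
Proving weak uniqueness by coupling an arbitrary solution to the solution of a regularised equation is the strategy of Kulik and Scheutzow \cite{KS20} and of Butkovsky and Mytnik \cite{BM24}.
Our coupling uses the noise of the Fleming--Viot flow of Dawson and Li \cite[equation (1.6)]{DL12}.
Decompositions of one solution into another plus a nonnegative remainder with square-root noise appear in \cite{MMQ11,BMS24}.
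The use of singular solutions of the log-Laplace equation to show that a process vanishes goes back to Iscoe \cite{Isc88}.
Closest to our Proposition \ref{prop:positivity} and to our existence proof is the work of Mytnik and Weinberger \cite{MW26}.
They represent super-Brownian motion with drift $b_1\Ind_{\{r>0\}}$ as a sum of layers, each fed by immigration on the positivity set of the previous one, and they estimate those sets.
They rely on the branching property, and take uniqueness from earlier work.
What we add is a positivity estimate for Wright--Fisher noise with an arbitrary predictable source, a two-sided coupling to an arbitrary weak solution, and the observation that together these give a contraction.

\subsection*{Proof structure}

Section \ref{sec:lipschitz} contains the routine material: passage to the limit, preservation of the range, and well-posedness for Lipschitz drifts.
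Section \ref{sec:coupling} proves \eqref{eq:idea}.
Section \ref{sec:measurable} deduces both theorems.

\section{Well-posedness for Lipschitz drifts}\label{sec:lipschitz}

Until the last paragraph of Section \ref{sec:measurable} we work on a fixed time interval $[0,T]$.
Constants $C$ depend only on $T,\mu,\nu$ and on any subscripts they carry.
We write $d$ for the distance on $E$ and $\langle\cdot,\cdot\rangle$ for the integral of a product over $E$.
Put $\rho(x)=(1+x^2)^{-1}$ in setting (i) and $\rho=1$ otherwise.
An initial condition is a random element of $L^1(\rho\,\rmd x)$ with values in $[0,1]$, measurable at time $0$.

Let $\sigma(r)=\sqrt{\nu r(1-r)}$ on $[0,1]$ and $\sigma=0$ elsewhere.
Let $\cB$ be the set of Borel functions $f:[0,T]\times E\times\R\to[0,1]$, and abbreviate $f(t,x,u_t(x))$ to $f(u)$.
An \emph{$f$-solution} is a $[0,1]$-valued weak solution of
\[
\partial_tu=\frac12\Delta u+\mu(f(u)-u)+\sigma(u)\dot W.
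\]
Equation \eqref{eq:spde} is the case in which $f(t,x,r)=r+b(r)/\mu$ for $r\in[0,1]$.
Let $\cL\subset\cB$ consist of the Lipschitz functions with compact support.
For every finite Borel measure $m$, the set $\cL$ is dense in $\cB$ for the $L^1(m)$ distance.

\begin{prop}\label{prop:lipschitz}
For $g\in\cL$ and any initial law, a $g$-solution exists and is unique in law.
\end{prop}

We precede the proof with two lemmas, stated so that they can be used again later.
Put $G_t=e^{-\mu t}p_t$ for $t>0$ and $G_t=0$ for $t\leq0$.

\begin{defn}
Let $a$ and $c$ be predictable random fields with values in $[0,1]$ and $[0,\nu]$ respectively.
An \emph{$(a,c)$-field} is a real-valued adapted field $X$, continuous on $(0,T]\times E$, such that $0\leq X_0\leq1$ and
\begin{equation}\label{eq:mild}
\begin{gathered}
X_t=e^{-\mu t}P_tX_0+H_t+Z_t,\\
H_t(x)=\mu\int_0^t\langle a_s,G_{t-s}(x,\cdot)\rangle\,\rmd s,\qquad
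Z_t(x)=\int_0^t\!\int_EG_{t-s}(x,y)\,M(\rmd s,\rmd y),
\end{gathered}
\end{equation}
where $M$ is a continuous orthogonal martingale measure with intensity $c_s(y)\,\rmd y\,\rmd s$.
We call $a$ the \emph{source} of $X$, and $c$ its \emph{variance}.
\end{defn}

We use the standard equivalence between mild equations and martingale problems (see \cite{Wal86} and \cite[Theorem 2.1]{Shi94}).
A \emph{test function} is a $\phi\in C^2(E)$ which satisfies the boundary condition and has $\phi,\phi',\phi''=O(\rho)$.
For a field with bounded second moments, \eqref{eq:mild} holds if and only if, for each test function,
\begin{equation}\label{eq:mp}
M_t(\phi)=\langle X_t-X_0,\phi\rangle-\int_0^t\Big(\tfrac12\langle X_s,\phi''\rangle+\mu\langle a_s-X_s,\phi\rangle\Big)\rmd s
\end{equation}
is a continuous martingale with quadratic variation $\int_0^t\langle c_s,\phi^2\rangle\,\rmd s$.
It is enough to check this for compactly supported $\phi$, and \eqref{eq:mp} extends in the usual way to test functions depending smoothly on time.
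After enlarging the probability space one can write $M=\sqrt c\,W$ for a white noise $W$ \cite{EKM90}.
So an $f$-solution is the same thing as a $[0,1]$-valued $(f(u),\sigma(u)^2)$-field $u$.

In all four settings we have the classical bounds
\begin{gather}
p_t(x,y)+\int_E|\partial_xp_t(x,z)|\,\rmd z\leq Ct^{-1/2},\qquad \int_Ep_t(x,y)\,d(x,y)^2\,\rmd y\leq t,\label{eq:kernel1}\\
\int_0^T\!\int_E|G_{t-s}(x,y)-G_{t'-s}(x',y)|^j\,\rmd y\,\rmd s\leq C\delta,\qquad j=1,2,\label{eq:kernel2}
\end{gather}
for $t,t'\leq T$, where $\delta=|t-t'|^{1/2}+d(x,x')$.
By \eqref{eq:kernel2} and the Burkholder--Davis--Gundy (BDG) inequality, every $(a,c)$-field satisfies
\begin{equation}\label{eq:increments}
|H_t(x)-H_{t'}(x')|\leq C\delta,\qquad \E|Z_t(x)-Z_{t'}(x')|^{2k}\leq C_k\delta^k\quad(k\geq1).
\end{equation}
Also $H$ and $X-Z$ take values in $[0,1]$, and $H_0=Z_0=0$.
In particular each moment of $X_t(x)$ is bounded, uniformly over $(t,x)$ and over all fields.

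\begin{lem}\label{lem:limit}
For each $n$ let $X^n=(X^{n,1},\dots,X^{n,k})$, where $X^{n,i}$ is an $(a^{n,i},c^{n,i})$-field for a filtration not depending on $i$, and the law of $X^n_0$ does not depend on $n$.
Then a subsequence can be realised on one probability space so that, almost surely, $X^n_0\to X_0$ in $L^1(\rho\,\rmd x)$ and $X^n\to X$ locally uniformly on $(0,T]\times E$.

Suppose further that $(a^{n,i},c^{n,i})$ is a measurable functional of $X^n$ which, in this realisation, converges in $\Pm\otimes\rmd t\otimes\rho\,\rmd x$-measure to a Borel function $(a^i,c^i)$ of $(t,x,X_t(x))$.
Then $X^i$ is an $(a^i,c^i)$-field for the filtration generated by $X$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By \eqref{eq:increments} and Kolmogorov's criterion, $(X_0^n,H^n+Z^n)$ is tight in $L^1(\rho\,\rmd x)^k\times C([0,T]\times E)^k$, with the locally uniform topology on the second factor.
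Skorokhod's representation theorem gives the first claim.
Fix $i$ and a compactly supported test function $\phi$.
By the uniform moment bounds, $M^n_t(\phi)$ and $M^n_t(\phi)^2-\int_0^t\langle c^{n,i}_s,\phi^2\rangle\,\rmd s$ converge in $L^1(\Pm)$ to the corresponding expressions for $(X^i,a^i,c^i)$.
Their increments over $[s,t]$ are orthogonal to every bounded continuous function of $X^n$ up to time $s$, and this property passes to the limit.
\end{proof}

\begin{lem}\label{lem:range}
Let $I$ be $[0,\infty)$ or $[0,1]$.
If $X$ is an $(a,c)$-field and $c=0$ wherever $X\notin I$, then $X$ takes values in $I$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:range}]
Let $\Phi(r)=\operatorname{dist}(r,I)^6$ and $X^\eps_t=P_\eps X_t$, and fix $t_0>0$.
Take $\phi=p_\eps(x,\cdot)$ in \eqref{eq:mp}, apply It\^o's formula to $\Phi(X_t^\eps(x))$ for $t\geq t_0$, take expectations and integrate against $\rho$.
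There are three terms.

Since $\Phi$ is convex and $\Phi'(X^\eps)\partial_xX^\eps$ vanishes on the boundary of $E$, if there is one,
\[
\E\langle\Phi'(X^\eps)\Delta X^\eps,\rho\rangle\leq\E\langle\Delta\Phi(X^\eps),\rho\rangle=\E\langle\Phi(X^\eps),\rho''\rangle\leq C\,\E\langle\Phi(X^\eps),\rho\rangle.
\]
Next, $\mu\Phi'(X^\eps)(P_\eps a-X^\eps)\leq0$ because $P_\eps a\in I$.
For the It\^o correction, the hypothesis on $c$ gives $\Phi''(X_t^\eps(x))\,c_t(y)\leq C|X^\eps_t(x)-X_t(y)|^4$.
By \eqref{eq:kernel1} and \eqref{eq:increments} we have $\E|X_t(z)-X_t(y)|^4\leq C_{t_0}d(z,y)^2$, so Jensen's inequality yields
\[
\E|X^\eps_t(x)-X_t(y)|^4\leq C_{t_0}(\eps+d(x,y)^2).
\]
(In setting (iii), view $P_\eps$ as an average over Brownian motion stopped at the boundary, where $X_t=0$.)
The correction is therefore at most $C_{t_0}\sup_x\int_Ep_\eps(x,y)^2(\eps+d(x,y)^2)\,\rmd y\leq C_{t_0}\sqrt\eps$.

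Letting $\eps\to0$, we find that $\psi(t)=\E\langle\Phi(X_t),\rho\rangle$ satisfies $\psi(t)\leq\psi(t_0)+C\int_{t_0}^t\psi(s)\,\rmd s$.
As $t_0\to0$ we have $\psi(t_0)\leq\E\langle Z_{t_0}^6,\rho\rangle\to0$, so $\psi=0$ by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lipschitz}]
For existence, let $X^n$ have source $g(t,x,X^n_{t-1/n}(x))$ and martingale measure $\sigma(X^n_{t-1/n})W$, both taken to be zero for $t\leq1/n$.
Formula \eqref{eq:mild} defines $X^n$ explicitly on successive intervals of length $1/n$.
By Lemmas \ref{lem:limit} and \ref{lem:range}, a subsequential limit is a $g$-solution.

For uniqueness, first consider the affine function $\ell(t,x,r)=(1-r)g(t,x,0)+rg(t,x,1)$, $r\in[0,1]$.
For affine drifts the moment equations are closed, which is the fact behind Shiga's duality \cite{Shi88}.
Indeed, let $u$ be an $\ell$-solution.
By \eqref{eq:mild}, $N^i_s=e^{-\mu(t-s)}P_{t-s}u_s(x_i)$, $s\leq t$, is a bounded semimartingale with drift $\mu\langle\ell(u)_s,G_{t-s}(x_i,\cdot)\rangle\,\rmd s$, and
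\[
\rmd[N^i,N^j]_s=\nu\langle u_s-u_s^2,\,G_{t-s}(x_i,\cdot)G_{t-s}(x_j,\cdot)\rangle\,\rmd s.
\]
Hence the drift of $N^1_s\cdots N^k_s$ is a sum of integrals of products of at most $k$ values of $u_s$, against deterministic signed measures of total variation at most $C_k(t-s)^{-1/2}$.
Let $u'$ be a second $\ell$-solution with the same initial law, and put
\[
D(t)=\max_{k\leq n}\ \sup_{x_1,\dots,x_k}\Big|\E\prod_{i=1}^ku_t(x_i)-\E\prod_{i=1}^ku'_t(x_i)\Big|\leq 1.
\]
Then $D(t)\leq C_n\int_0^t(t-s)^{-1/2}D(s)\,\rmd s$, and iterating gives $D=0$.
The same argument applies from a time $t_j$ onwards, with a bounded function of $(u_0,u_{t_1},\dots,u_{t_j})$ inserted in the expectations.
By induction on $j$, the finite-dimensional distributions of $u$ and $u'$ agree.

Now let $u$ be a $g$-solution with martingale measure $M$. We use Girsanov's theorem as in \cite{MMR21}.
Since $g-\ell$ is Lipschitz in $r$ and vanishes at $r=0,1$, we have $\mu(g-\ell)=\kappa\sigma^2$ for $r\in[0,1]$, with $\kappa$ bounded and compactly supported.
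The martingale $-\iint\kappa(u)\,\rmd M$ has bounded quadratic variation, so its stochastic exponential defines a probability measure $\Qm$.
Under $\Qm$, the field $u$ is an $\ell$-solution with the same initial law and with martingale measure $\tilde M=M+\kappa(u)\sigma(u)^2\,\rmd x\,\rmd t$, and
\[
\frac{\rmd\Pm}{\rmd\Qm}=\exp\Big(\int_0^T\!\int_E\kappa(u)\,\rmd\tilde M-\frac12\int_0^T\!\int_E\kappa(u)^2\sigma(u)^2\,\rmd x\,\rmd t\Big).
\]
By \eqref{eq:mp}, $\tilde M$ is a function of $u$.
So the joint law of $u$ and $\rmd\Pm/\rmd\Qm$ under $\Qm$ is determined, and with it the law of $u$ under $\Pm$.
\end{proof}

\section{Coupling for different drifts}\label{sec:coupling}

For $\lambda>0$ and a random field $F$, define
\[
\Lambda(\rmd t,\rmd x)=e^{-\lambda t}\rho(x)\,\rmd t\,\rmd x,\qquad \|F\|=\E\int_{[0,T]\times E}|F|\,\rmd\Lambda .
\]
The \emph{occupation measure} $m_u$ of a field $u$ is the image of $\Pm\otimes\Lambda$ under $(\omega,t,x)\mapsto(t,x,u_t(x))$.
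It is a finite measure which depends only on the law of $u$, and $m_u(|f-g|)=\|f(u)-g(u)\|$.

\begin{theo}\label{theo:coupling}
There is $\lambda=\lambda(T,\mu,\nu)$ with the following property.
Let $f\in\cB$ and $g\in\cL$, and let $u$ be an $f$-solution.
Then a copy of $u$ and a $g$-solution $v$ with $v_0=u_0$ can be defined on one probability space so that
\[
\|\Ind_{\{u\neq v\}}\|\leq\tfrac13\,m_u(|f-g|).
\]
\end{theo}

\subsection*{The positivity set of a field started from zero}

The following is the main estimate of the paper.

\begin{prop}\label{prop:positivity}
There is $\lambda=\lambda(T,\mu,\nu)$ such that every $[0,1]$-valued $(a,\sigma(w)^2)$-field $w$ with $w_0=0$ satisfies
\[
\|\Ind_{\{w>0\}}\|\leq\tfrac14\|a\|.
\]
\end{prop}

If the variance were $\nu w$, this would follow from the log-Laplace equation of super-Brownian motion.
The Wright--Fisher variance is too small for that argument where $w$ is close to $1$.
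The next lemma will let us absorb the resulting error. What matters is that its right-hand side is linear in $w$.

\begin{lem}\label{lem:sixth}
For $w$ as in Proposition \ref{prop:positivity},
\[
\E|w_s(y)-w_s(z)|^6\leq C\,d(y,z)^2\,\E[w_s(y)+w_s(z)].
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:sixth}]
We have $w=H+Z$, where $w$ and $H$ take values in $[0,1]$ and have the same mean.
Hence $\E Z_s(y)^2\leq\E|Z_s(y)|\leq2\,\E w_s(y)$.
The stochastic integral $Z_s(y)-Z_s(z)$ has total quadratic variation $Q\leq C\,d(y,z)$, by \eqref{eq:kernel2}.
So BDG gives
\[
\E|Z_s(y)-Z_s(z)|^6\leq C\,\E Q^3\leq C\,d(y,z)^2\,\E Q,
\]
and $\E Q=\E|Z_s(y)-Z_s(z)|^2\leq4\,\E[w_s(y)+w_s(z)]$.
Finally, by \eqref{eq:increments},
\[
|H_s(y)-H_s(z)|^6\leq C\,d(y,z)^2\,(H_s(y)+H_s(z)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positivity}]
Fix $t\in(0,T]$ and $x\in E$. In Steps 1--3 we show that
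\begin{equation}\label{eq:pointwise}
\Pm(w_t(x)>0)\leq C\int_0^t\!\int_E\frac{\E[a_s(y)+w_s(y)]}{t-s+d(x,y)^2}\,\rmd y\,\rmd s .
\end{equation}

\emph{Step 1: the test function.}
For $0<h\leq T$ let $U_h(z)=A/(h+\theta(z))$, and define $\theta$ and $V_h$ by
\[
\begin{array}{lll}
\text{(i)}&\theta(z)=z^2,&V_h(y)=U_h(y-x),\\[2pt]
\text{(ii)}&\theta(z)=\sin^2(\pi z),&V_h(y)=U_h(y-x),\\[2pt]
\text{(iii), (iv)}\quad&\theta(z)=\sin^2(\pi z/2),\quad&V_h(y)=U_h(y-x)+U_h(y+x).
\end{array}
\]
In each case $|\theta''|\leq C$ and $(\theta')^2\leq C\theta$, so $\frac12U_h''-\partial_hU_h\leq CU_h^2/A$.
Fix $A$ so that this is at most $\frac\nu4U_h^2$.
Then
\begin{equation}\label{eq:V}
\frac12V_h''-\partial_hV_h\leq\frac\nu4V_h^2,\qquad \frac{C^{-1}}{h+d(x,y)^2}\leq V_h(y)\leq\frac{C}{h+d(x,y)^2}.
\end{equation}
When $E=[0,1]$, the upper bound uses $\theta(y+x)-\theta(y-x)=\sin(\pi x)\sin(\pi y)\geq0$.
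In that case we also have $V_h'(0)=V_h'(1)=0$, because $U_h$ is even and $2$-periodic.

\emph{Step 2: It\^o's formula.}
For $s<t$ let $Y_s=\langle w_s,V_{t-s}\rangle$.
Outside setting (iii), \eqref{eq:mp} and \eqref{eq:V} show that the drift of $1-e^{-Y_s}$ is at most
\[
e^{-Y_s}\Big(\mu\langle a_s,V_{t-s}\rangle+\big\langle\tfrac\nu4w_s-\tfrac\nu2w_s(1-w_s),V_{t-s}^2\big\rangle\Big).
\]
The function $\frac14r-\frac12r(1-r)$ is nonpositive on $[0,\frac12]$, and is at most $\frac14 r\leq8r^6$ on $[\frac12,1]$.
Hence, for $\tau<t$,
\begin{equation}\label{eq:ito}
\E[1-e^{-Y_\tau}]\leq\int_0^\tau\E\Big[\mu\langle a_s,V_{t-s}\rangle+8\nu e^{-Y_s}\langle w_s^6,V_{t-s}^2\rangle\Big]\rmd s.
\end{equation}
In setting (iii) we make the same computation with the test function $\chi_nV_h$, where $\chi_n(y)=1-(2y-1)^{2n}$.
As $\chi_n$ is concave, $(\chi_nV_h)''\leq\chi_nV_h''+2\chi_n'V_h'$.
As $V_h'$ vanishes at the endpoints, $\int_0^1|\chi_n'V_h'|\,\rmd y\to0$, uniformly in $h\in[t-\tau,t]$.
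Since $0\leq w\leq 1$ and $\chi_n\uparrow1$ on $(0,1)$, letting $n\to\infty$ gives \eqref{eq:ito} again.

\emph{Step 3: the error term.}
Put $h=t-s$ and $J=\int_EV_h^2\,\rmd y$, and consider the probability density $q=V_h^2/J$.
The second part of \eqref{eq:V} gives
\[
C^{-1}h^{-3/2}\leq J\leq Ch^{-3/2},\qquad q\leq C\sqrt h\,V_h,\qquad\int_Ed(x,z)^2q(z)\,\rmd z\leq Ch.
\]
Comparing $w_s$ with its average $\langle w_s,q\rangle$ and using Jensen's inequality,
\[
\langle w_s^6,V_h^2\rangle\leq32J\langle w_s,q\rangle^6+32J\iint|w_s(y)-w_s(z)|^6q(y)q(z)\,\rmd y\,\rmd z.
\]
For the first term, $\langle w_s,q\rangle\leq C\sqrt h\,Y_s$, so
\[
e^{-Y_s}J\langle w_s,q\rangle^6\leq Ch^{3/2}Y_s^6e^{-Y_s}\leq CY_s.
\]
By Lemma \ref{lem:sixth} and symmetry in $(y,z)$, the mean of the second term is at most
\[
CJ\iint\E[w_s(y)]\,d(y,z)^2q(y)q(z)\,\rmd y\,\rmd z\leq C\int_E\E[w_s(y)]\,(d(x,y)^2+h)V_h(y)^2\,\rmd y\leq C\,\E Y_s.
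\]
The right-hand side of \eqref{eq:ito} is therefore at most $C\int_0^t\E\langle a_s+w_s,V_{t-s}\rangle\,\rmd s$.
On the event $\{w_t(x)>0\}$, the continuity of $w$ and the lower bound in \eqref{eq:V} force $Y_\tau\to\infty$ as $\tau\uparrow t$.
Fatou's lemma now gives \eqref{eq:pointwise}.

\emph{Step 4: integration.}
For $0<h\leq T$,
\[
\int_E\frac{\rho(x)}{h+d(x,y)^2}\,\rmd x\leq Ch^{-1/2}\rho(y).
\]
This is immediate when $\rho=1$.
On $\R$, the convolution rule for Cauchy densities evaluates the integral as $\pi h^{-1/2}(1+\sqrt h)/((1+\sqrt h)^2+y^2)$.
Now integrate \eqref{eq:pointwise} against $\Lambda$.
Since $\int_0^\infty e^{-\lambda h}h^{-1/2}\,\rmd h=\sqrt{\pi/\lambda}$ and $w\leq\Ind_{\{w>0\}}$, we get
\[
\|\Ind_{\{w>0\}}\|\leq C\lambda^{-1/2}\big(\|a\|+\|\Ind_{\{w>0\}}\|\big).
\]
These norms are finite, so it suffices to choose $\lambda$ with $C\lambda^{-1/2}\leq\frac15$.
\end{proof}

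We keep this value of $\lambda$ from now on.

\begin{rmk}
The integral $\int_EV_h\,\rmd y$ is of order $h^{-1/2}$, and takes the place of the number of dual particles in \cite{BMS25,KT26}.
Without a space variable the test function would be $A/h$, which is not integrable at $0$.
This is where the argument fails, as it must, for the Wright--Fisher SDE.
\end{rmk}

\subsection*{Construction of the coupling}

The next lemma is all that we need to pass to the limit inside a discontinuous function.

\begin{lem}\label{lem:borel}
Suppose that $u^n\to u$ pointwise on $(0,T]\times E$, almost surely, and that $(m_{u^n})$ is Cauchy in total variation.
Then $\|f(u^n)-f(u)\|\to0$ for every $f\in\cB$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:borel}]
The measures $m_{u^n}$ converge to $m_u$ weakly, and hence in total variation.
For $g\in\cL$ we have $\|g(u^n)-g(u)\|\to0$ and $m_{u^n}(|f-g|)\to m_u(|f-g|)$.
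So $\limsup_n\|f(u^n)-f(u)\|\leq2m_u(|f-g|)$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:coupling}]
Following \cite{DL12}, define $\Sigma:\R\to L^2[0,1]$ by $\Sigma(r)=\sqrt\nu\,(\Ind_{[0,r]}-r)$ for $r\in[0,1]$, and $\Sigma=0$ elsewhere.
Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2[0,1]$.
The map $\Sigma$ is continuous, $|\Sigma|=\sigma$, and
\begin{equation}\label{eq:Sigma}
|\Sigma(r)-\Sigma(r')|=\sigma(r-r'),\qquad0\leq r'\leq r\leq1.
\end{equation}

Let $W$ be the white noise driving $u$, and adjoin an independent white noise $B$ on $[0,T]\times E\times[0,1]$.
Let $\mathbf e=\Sigma(u)/\sigma(u)$ where $\sigma(u)>0$, and let $\mathbf e$ be a fixed unit vector elsewhere.
To a bounded predictable $L^2[0,1]$-valued field $\Psi$ we associate the martingale measure
\[
M^\Psi(\rmd t,\rmd x)=(\Psi,\mathbf e)\,W(\rmd t,\rmd x)+\int_{z\in[0,1]}\big(\Psi-(\Psi,\mathbf e)\mathbf e\big)(z)\,B(\rmd t,\rmd x,\rmd z).
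\]
It is linear in $\Psi$ and has intensity $|\Psi|^2\,\rmd x\,\rmd t$.
Moreover $M^{\Sigma(u)}=\sigma(u)W$ is the martingale measure of $u$.

We now define fields $\xi^n$ and $\eta^n$, equal to zero for $t\leq0$, by a time delay.
Write
\[
\hat\xi_t=(\xi^n_{t-1/n})^+,\qquad\hat\eta_t=(\eta^n_{t-1/n})^+,\qquad\hat v=u+\hat\xi-\hat\eta.
\]
The first two rows of the following table, inserted in \eqref{eq:mild} with $M=M^\Psi$, define $\xi^n$ and $\eta^n$ explicitly on successive intervals of length $1/n$.
The last two rows follow by linearity.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{field}&\text{source}&\Psi\\\hline
\xi^n&(g(\hat v)-f(u))^+&\Sigma(u+\hat\xi)-\Sigma(u)\\
\eta^n&(f(u)-g(\hat v))^+&\Sigma(u+\hat\xi)-\Sigma(\hat v)\\
u+\xi^n&\max\{f(u),g(\hat v)\}&\Sigma(u+\hat\xi)\\
u+\xi^n-\eta^n&g(\hat v)&\Sigma(\hat v)
\end{array}
\]
All four sources lie in $[0,1]$, and all four variances $|\Psi|^2$ lie in $[0,\nu]$.

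Apply Lemma \ref{lem:limit} to $u$ together with these four fields.
In the realisation it provides, the first components $u^n$ all have the law of $u$, and converge to a copy of $u$ which we again call $u$.
By Lemma \ref{lem:borel}, $f(u^n)\to f(u)$ in measure.
The functions $g$ and $\Sigma$ are continuous.
So the limits $\xi$, $\eta$, $u+\xi$ and $v:=u+\xi-\eta$ are fields whose sources and variances are given by the table, with $\hat\xi$ and $\hat\eta$ replaced by $\xi^+$ and $\eta^+$.

The variance of $\xi$ vanishes where $\xi<0$, and that of $\eta$ vanishes where $\eta<0$.
Hence $\xi,\eta\geq0$ by Lemma \ref{lem:range}.
It follows that $u+\xi$ and $v$ have variances $\sigma(u+\xi)^2$ and $\sigma(v)^2$, so by the same lemma they take values in $[0,1]$.
In particular $v$ is a $g$-solution with $v_0=u_0$.

We now have $0\leq u\leq u+\xi\leq1$ and $0\leq v\leq u+\xi\leq1$.
So $\xi$ and $\eta$ take values in $[0,1]$, and by \eqref{eq:Sigma} their variances are $\sigma(\xi)^2$ and $\sigma(\eta)^2$.
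Their sources add up to $|f(u)-g(v)|$.
Proposition \ref{prop:positivity} gives
\[
\|\Ind_{\{u\neq v\}}\|\leq\|\Ind_{\{\xi>0\}}\|+\|\Ind_{\{\eta>0\}}\|\leq\tfrac14\|f(u)-g(v)\|\leq\tfrac14m_u(|f-g|)+\tfrac14\|\Ind_{\{u\neq v\}}\|,
\]
and the theorem follows on rearranging.
\end{proof}

\section{Proof of Theorem \ref{theo:main} for measurable drifts}\label{sec:measurable}

\subsection*{Uniqueness in law}

Let $f,f'\in\cB$, and let $u$ be an $f$-solution and $u'$ an $f'$-solution with the same initial law.
Let $F$ be a bounded $1$-Lipschitz function on $L^1(\rho\,\rmd x)\times L^1(\Lambda)$.
Given $g\in\cL$, Theorem \ref{theo:coupling} couples $u$ and $u'$ to $g$-solutions $v$ and $v'$, and these have the same law by Proposition \ref{prop:lipschitz}.
Since $|u-v|\leq\Ind_{\{u\neq v\}}$, and likewise for $u'$ and $v'$,
\[
|\E F(u_0,u)-\E F(u'_0,u')|\leq\tfrac13m_u(|f-g|)+\tfrac13m_{u'}(|f'-g|).
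\]
Letting $g\to f'$ in $L^1(m_u+m_{u'})$, we obtain
\begin{equation}\label{eq:stability}
|\E F(u_0,u)-\E F(u'_0,u')|\leq\tfrac13m_u(|f-f'|).
\end{equation}
If $f=f'$, then $(u_0,u)$ and $(u'_0,u')$ have the same law on $L^1(\rho\,\rmd x)\times L^1(\Lambda)$.
The values of a continuous field are limits of its local averages, so the laws on path space agree too.

Theorem \ref{theo:stability} follows from \eqref{eq:stability} once existence is known.
If $f^n\to f$ pointwise, then $m_u(|f-f^n|)\to0$ by dominated convergence.
The $f^n$-solutions are relatively compact in law by the first part of Lemma \ref{lem:limit}, and by \eqref{eq:stability} every subsequential limit has the law of $u$.

\subsection*{Existence of weak solutions}

Fix $f\in\cB$ and an initial law.
We construct $g_n\in\cL$ and $g_n$-solutions $u^n$ with this initial law, writing $m_n=m_{u^n}$.
Start with $g_0=0$ and the solution $u^0$ from Proposition \ref{prop:lipschitz}.
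Given $u^n$, choose $g_{n+1}\in\cL$ with
\[
m_n(|f-g_{n+1}|)\leq2^{-n},
\]
and let $u^{n+1}$ be the $g_{n+1}$-solution which Theorem \ref{theo:coupling} couples to a copy of $u^n$.
Put
\[
\alpha_n=m_n(|f-g_n|),\qquad\beta_n=\|\Ind_{\{u^n\neq u^{n+1}\}}\|.
\]
For every $\varphi\in\cB$ we have $|m_{n+1}(\varphi)-m_n(\varphi)|\leq\beta_n$.
Together with Theorem \ref{theo:coupling}, this gives
\[
\alpha_{n+1}\leq2^{-n}+\beta_n,\qquad\beta_n\leq\tfrac13m_n(|g_n-g_{n+1}|)\leq\tfrac13(\alpha_n+2^{-n}).
\]
Thus $\alpha_{n+1}\leq\frac13\alpha_n+\frac43\,2^{-n}$, and both $\sum_n\alpha_n$ and $\sum_n\beta_n$ are finite.
In particular $(m_n)$ is Cauchy in total variation.

Use Lemma \ref{lem:limit} to realise a subsequence of $(u^n)$ which converges almost surely to a $[0,1]$-valued field $u$.
Along it $\sigma(u^n)\to\sigma(u)$, and by Lemma \ref{lem:borel},
\[
\|g_n(u^n)-f(u)\|\leq\alpha_n+\|f(u^n)-f(u)\|\to0.
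\]
The second part of Lemma \ref{lem:limit} shows that $u$ is an $f$-solution on $[0,T]$.

Finally, uniqueness implies that the laws so obtained for \eqref{eq:spde} with $T=1,2,\dots$ are consistent.
Their projective limit solves the martingale problem \eqref{eq:mp} for all times, and so gives a weak solution on $[0,\infty)$.
Its law is unique because its restriction to each $[0,T]$ is.\qed

\section*{Acknowledgements and data sharing}

Theorems \ref{theo:main} and \ref{theo:stability} are due to Koskela and Tough; the contribution of this paper is the proof.
There are no associated data.

\end{document}
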